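\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath}
\usepackage{hyperref}

\parskip=\smallskipamount

\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Construction}{Construction}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\Inner}{Inner}
\DeclareMathOperator{\Outer}{Outer}

\title{Free convolution powers from a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mc{B}$ be a star-algebra with a state $\phi$, and $t \geq 0$. Anshelevich and Mashburn realized the $(1+t)$'th free convolution power of any centered joint distribution in $(\mc{B}, \phi)$ on a weighted Fock space, and described how free and Boolean independence behave under this construction. We give a short proof of their main theorem. All the necessary cumulant formulas come from applying the Fock space operators, once, to a geometric series.
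\end{abstract}

\maketitle

\section{Introduction}

Multiplying all the free cumulants of a joint distribution by a real number $1 + t \geq 1$ preserves positivity. Nica and Speicher \cite{NS96} proved this by compressing with a free projection. In the operator-valued setting, the projection is replaced by a more general free operator \cite{Shl13,CJ25}. Anshelevich and Mashburn \cite{AM24} found a model of a different kind, which involves no free product: their variables are sums of creation, preservation, and annihilation operators on a weighted Fock space. A change in one of the weights produces a second state, which links the model to Boolean and conditionally free probability.

To state their result, fix a unital $\ast$-algebra $\mc{B}$ with a state $\phi$, not assumed faithful. Write $f^\circ = f - \phi[f]$ and $\mc{B}^\circ = \ker \phi$. The tensor algebra $\mc{T}(\mc{B}, \phi)$ of $\mc{B}^\circ$ has generators $X(f)$, which are linear in $f \in \mc{B}^\circ$ and satisfy $X(f)^\ast = X(f^\ast)$. For a general $f \in \mc{B}$, put $X(f) = X(f^\circ) + \phi[f]$.

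\begin{Thm*}[Anshelevich, Mashburn]
For $t \geq 0$, the vacuum states $\Phi_t$ and $\Psi_t$ of the two Fock representations of $\mc{T}(\mc{B}, \phi)$ in Definition~\ref{Defn:States} satisfy the following.
\begin{itemize}
\item[(a)]
If $f_1, \ldots, f_n \in \mc{B}^\circ$ have joint $\ast$-distribution $\mu$, then under $\Phi_t$, the elements $X(f_1), \ldots, X(f_n)$ have joint $\ast$-distribution $\mu^{\boxplus (1+t)}$.
\item[(b)]
Under $\Psi_t$, the same elements have joint $\ast$-distribution $\left(\mu^{\boxplus (1+t)}\right)^{\uplus \frac{t}{1+t}}$.
\item[(c)]
If $f_1, \ldots, f_n \in \mc{B}$ are $\ast$-free, then $X(f_1), \ldots, X(f_n)$ are $\ast$-free under $\Phi_t$.
\item[(d)]
If $f_1, \ldots, f_n \in \mc{B}^\circ$ are $\ast$-Boolean independent, then $X(f_1), \ldots, X(f_n)$ are $\ast$-free under $\Psi_t$ and $\ast$-conditionally free under $(\Phi_t, \Psi_t)$.
\item[(e)]
If $\phi$ is a trace, so is $\Phi_t$.
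\item[(f)]
If $t > 0$ and $\phi$ is faithful, so is $\Phi_t$.
\end{itemize}
\end{Thm*}

The proof in \cite{AM24} rests on the theory of Fock spaces with depth two action \cite{AM21}. There the moments, Boolean cumulants, and free cumulants of the operators are expanded in turn as sums over partitions, the last of these using the partial order $\ll$ of \cite{BN08}. Part (b) then goes through the Belinschi--Nica transformation \cite{BN09}. Parts (e) and (f) use a theorem on tracial and separating vacuum vectors, which is applied to a faithful state on a $C^\ast$-algebra.

We replace this machinery with one observation. Let $M_{P,S}$ be the generating function of noncrossing partitions, with inner blocks weighted by a series $P$ and outer blocks by a series $S$. A tuple of operators has moment series $M_{P,S}$ exactly when a certain linear equation has a centered solution $\eta$. If $\eta$ solves such an equation in $\mc{B}$, then
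\[
\eta + \eta \otimes \eta + \eta \otimes \eta \otimes \eta + \ldots
\]
solves one in the Fock space with weights $s, t, t, \ldots$, and the pair of series changes by
\[
(P, S) \mapsto (P + t S, s S).
\]
Free cumulants are the case $P = S$, and Boolean cumulants are the case $P = 0$. Parts (a)--(e) follow from these two cases, and (f) follows by looking at a leading term. The only outside facts we use are the standard characterizations of independence by vanishing of mixed cumulants. The von Neumann algebra computations in the second half of \cite{AM24} are not revisited.

The ingredients have precedents. Computing $R$-transforms with geometric series in a Fock space, and with centered resolvents, is an idea of Haagerup \cite{Haa97}; see also \cite{Leh01}. Charlesworth and Jekel \cite{CJ25} applied the resolvent method to convolution powers in the free product model. Our linear equation is the one satisfied by the generating function of the conditionally free Appell polynomials, and Lemma~\ref{Lemma:Criterion} with its proof is a computation from Section~5.1 of \cite{Ans09}, read as an equivalence. The vectors $\sum f^{\otimes n}$ appear in the study of Wick polynomials in Section~4 of \cite{AM21}. The free cumulants of $\Psi_t$ are also known from the full Fock space models of \cite{GSS92,Ans10}. The contribution of this note is Proposition~\ref{Prop:Main} and its proof, in which the geometric series is formed from the solution $\eta$ instead of from $f$.

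Section~\ref{Sec:Background} sets up the generating functions. Section~\ref{Sec:Construction} contains the construction, the main computation, and the proof of the theorem.

\section{Background}
\label{Sec:Background}

\subsection{Power series}

A \emph{series} is a formal sum $\sum_u v_u z_u$ over words $u$ in the letters $1, \ldots, d$. Here $z_u = z_{u(1)} \cdots z_{u(k)}$ is a monomial in noncommuting indeterminates, and the coefficients $v_u$ lie in some vector space. Linear maps act on series coefficient by coefficient. Any bilinear operation (a product, a tensor product, or the action of an operator on a vector) extends to series by the rule $(v z_u)(v' z_{u'}) = (v v') z_u z_{u'}$. In particular, a scalar series at the left or right end of a product can be factored out on that side. A series with coefficients in a unital algebra and constant term $1$ is invertible. For a tuple $x_1, \ldots, x_d$, we write $\mb{x} = \sum_i x_i z_i$.

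\subsection{Partitions}

Let $\mathrm{NC}(n)$ be the set of noncrossing partitions of $\{1, \ldots, n\}$. A block is \emph{inner} if it lies between two elements of another block, and \emph{outer} otherwise. For scalar series $P, S$ without constant term, define
\[
M_{P,S} = 1 + \sum_{n \geq 1} \sum_{|u| = n} \Biggl( \sum_{\pi \in \mathrm{NC}(n)} \prod_{V \in \Inner(\pi)} P_{u|V} \prod_{V \in \Outer(\pi)} S_{u|V} \Biggr) z_u,
\]
where $u|V$ is the subword of $u$ in the positions from $V$.

Put $N = M_{P,P}$, and let $\sigma$ be the substitution $z_i \mapsto z_i N$. Both depend only on $P$. The map $\sigma$ is linear and multiplicative. It is also injective, since it does not change the nonzero terms of lowest degree in a series.

Sort the partitions according to the block containing $1$. Each gap between consecutive elements of this block holds an arbitrary noncrossing partition, all of whose blocks count as inner. After its last element comes another arbitrary noncrossing partition, whose blocks keep their status. Hence
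\[
M_{P,S} = 1 + \sum_{k \geq 1} \sum_{|u| = k} S_u \, z_{u(1)} N z_{u(2)} \cdots N z_{u(k)} M_{P,S} = 1 + \sigma(S) N^{-1} M_{P,S}.
\]
This is the usual functional equation \cite{BLS96}, which we rewrite as
\begin{equation}
\label{Eq:First-block}
1 - M_{P,S}^{-1} = \sigma(S) N^{-1}.
\end{equation}

\subsection{Cumulants}

Let $x_1, \ldots, x_d$ belong to a unital $\ast$-algebra with states $\phi$ and $\psi$. Their joint distribution under $\phi$ is encoded by the \emph{moment series} $M^\phi = \phi[(1 - \mb{x})^{-1}]$. The moment-cumulant formulas, which define their free, Boolean, and conditionally free cumulant series $R^\phi$, $B^\phi$, and $R^{\phi, \psi}$, read
\begin{equation}
\label{Eq:Cumulants}
M^\phi = M_{R^\phi, R^\phi}, \qquad M^\phi = M_{0, B^\phi}, \qquad M^\phi = M_{R^\psi, R^{\phi, \psi}}.
\end{equation}
Each formula determines the corresponding series uniquely, by induction on the length of the word. The convolution powers $\boxplus c$ and $\uplus c$ are defined by multiplying $R^\phi$, respectively $B^\phi$, by $c$. Taking $P = 0$ in \eqref{Eq:First-block} gives $B^\phi = 1 - (M^\phi)^{-1}$.

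\subsection{Independence}
\label{Subsec:Independence}

Divide $x_1, \ldots, x_d$ into groups, and call a series \emph{unmixed} if its coefficient vanishes on every word with letters from two different groups. We use the following standard facts; see \cite[Lecture~11]{NS06}, \cite{SW97}, and \cite{BLS96}, respectively.
\begin{itemize}
\item
The unital algebras generated by the groups are free under $\phi$ if and only if $R^\phi$ is unmixed.
\item
If the non-unital algebras generated by the groups are Boolean independent under $\phi$, then $B^\phi$ is unmixed.
\item
If $R^\psi$ and $R^{\phi, \psi}$ are unmixed, then the unital algebras generated by the groups are conditionally free under $(\phi, \psi)$.
\end{itemize}
Cumulants of the generators suffice here because, when they are unmixed, all joint moments agree with those in the free (or conditionally free) product of the algebras. The $\ast$-versions of independence correspond to the groups $\{x_i, x_i^\ast\}$.

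\section{The construction and its cumulants}
\label{Sec:Construction}

\subsection{A weighted Fock space}

The two Fock spaces behind $\Phi_t$ and $\Psi_t$ in \cite{AM24} differ in a single weight, so we treat them together.

\begin{Construction}
Fix $s, t \geq 0$. Let
\[
\mc{F} = \mf{C} \Omega \oplus \mc{F}^\circ, \qquad \mc{F}^\circ = \bigoplus_{n \geq 1} (\mc{B}^\circ)^{\otimes n},
\]
with algebraic sums and tensor products, and with $g \otimes \Omega = g$. Let $D$ act as $s$ on $\mf{C} \Omega$ and as $t$ on $\mc{F}^\circ$. Define a positive semi-definite form on $\mc{F}$ by making different degrees orthogonal, $\ip{\Omega}{\Omega} = 1$, and
\[
\ip{g_1 \otimes \ldots \otimes g_n}{h_1 \otimes \ldots \otimes h_n} = s \, t^{n-1} \prod_{i=1}^n \phi[h_i^\ast g_i],
\]
where $t^0 = 1$. Thus $\ip{g \otimes \xi}{h \otimes \xi'} = \phi[h^\ast g] \ip{D \xi}{\xi'}$. For $f, g \in \mc{B}^\circ$ and $\xi \in \mc{F}$, set
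\[
a^+(f) \xi = f \otimes \xi, \quad a^0(f) (g \otimes \xi) = (f g)^\circ \otimes \xi, \quad a^-(f) (g \otimes \xi) = \phi[f g] D \xi,
\]
and $a^0(f) \Omega = a^-(f) \Omega = 0$. Finally, let
\[
X_{s,t}(f) = a^+(f) + a^0(f) + a^-(f).
\]
\end{Construction}

For $f, g, h \in \mc{B}^\circ$, we have
\begin{align*}
\ip{a^-(f) (g \otimes \xi)}{\xi'} & = \phi[f g] \ip{D \xi}{\xi'} = \ip{g \otimes \xi}{a^+(f^\ast) \xi'}, \\
\ip{a^0(f) (g \otimes \xi)}{h \otimes \xi'} & = \phi[h^\ast f g] \ip{D \xi}{\xi'} = \ip{g \otimes \xi}{a^0(f^\ast) (h \otimes \xi')}.
\end{align*}
The remaining pairings, which involve $\Omega$, are zero on both sides. So $X_{s,t}(f^\ast)$ is adjoint to $X_{s,t}(f)$, and $X(f) \mapsto X_{s,t}(f)$ extends to a $\ast$-representation $\pi_{s,t}$ of $\mc{T}(\mc{B}, \phi)$ on $\mc{F}$. By the Cauchy--Schwarz inequality it preserves null vectors, and so it also acts on a dense subspace of the associated Hilbert space.

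\begin{Defn}
\label{Defn:States}
$\Phi_t$ and $\Psi_t$ are the states $p \mapsto \ip{\pi_{s,t}(p) \Omega}{\Omega}$ on $\mc{T}(\mc{B}, \phi)$ for $s = 1 + t$ and $s = t$, respectively.
\end{Defn}

\subsection{The geometric series}

\begin{Lemma}
\label{Lemma:Criterion}
Let $\mc{K} = \mf{C} \Omega \oplus \mc{K}^\circ$ be a vector space, and for an operator $T$ on it, let $\omega[T]$ be the coefficient of $\Omega$ in $T \Omega$. Let $T_1, \ldots, T_d$ be operators on $\mc{K}$ with moment series $M = \omega[(1 - \mb{T})^{-1}]$, and let $P, S$ be scalar series without constant term. Then $M = M_{P,S}$ if and only if there is a series $\eta$ with coefficients in $\mc{K}^\circ$ such that
\begin{equation}
\label{Eq:Linear}
\mb{T} (\Omega + \eta) = S \Omega + (1 + P) \eta.
\end{equation}
Such an $\eta$ has no constant term.
\end{Lemma}

\begin{proof}
Equation \eqref{Eq:Linear} is equivalent to $\Omega + \eta = H \Omega$, where
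\[
H = (1 + P - \mb{T})^{-1} (1 + P - S).
\]
So its unique solution $\eta$ has no constant term, and has coefficients in $\mc{K}^\circ$ exactly when $\omega[H] = 1$. By \eqref{Eq:First-block}, $\sigma(S) = N - M_{P,S}^{-1} N$, and in particular $\sigma(P) = N - 1$. Therefore
\[
\sigma(1 + P - \mb{T}) = (1 - \mb{T}) N, \qquad \sigma(1 + P - S) = M_{P,S}^{-1} N,
\]
and so $\sigma(\omega[H]) = \omega[\sigma(H)] = N^{-1} M M_{P,S}^{-1} N$. Since $\sigma$ is injective, $\omega[H] = 1$ if and only if $M = M_{P,S}$.
\end{proof}

\begin{Prop}
\label{Prop:Main}
If $f_1, \ldots, f_d \in \mc{B}^\circ$ have moment series $M_{P,S}$ under $\phi$, then the operators $X_{s,t}(f_1), \ldots, X_{s,t}(f_d)$ have moment series $M_{P + t S, \, s S}$ in the vacuum state.
\end{Prop}

\begin{proof}
Apply Lemma~\ref{Lemma:Criterion} to left multiplication by the $f_i$ on $\mc{B} = \mf{C} 1 \oplus \mc{B}^\circ$. It gives a series $\eta$, with coefficients in $\mc{B}^\circ$ and no constant term, such that $\mb{f} (1 + \eta) = S + (1 + P) \eta$. The scalar and centered parts of this equation are
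\begin{equation}
\label{Eq:Parts}
\phi[\mb{f} \eta] = S, \qquad \mb{f} + (\mb{f} \eta)^\circ = (1 + P) \eta.
\end{equation}
Let $\zeta = \sum_{n \geq 1} \eta^{\otimes n}$. Each word receives finitely many contributions, so $\zeta$ is a series with coefficients in $\mc{F}^\circ$. Put $E = \Omega + \zeta$, so that $\zeta = \eta \otimes E$. Then for $\mb{X} = \sum_i X_{s,t}(f_i) z_i$, the definitions of $a^+$, $a^0$, $a^-$ and \eqref{Eq:Parts} give
\begin{align*}
\mb{X} (\Omega + \zeta)
& = \mb{f} \otimes E + (\mb{f} \eta)^\circ \otimes E + \phi[\mb{f} \eta] \, D E \\
& = (1 + P) \, \eta \otimes E + S (s \Omega + t \zeta) \\
& = s S \, \Omega + (1 + P + t S) \zeta.
\end{align*}
This is \eqref{Eq:Linear} on $\mc{F}$ for the pair $(P + t S, s S)$, and the lemma gives the result.
\end{proof}

\subsection{Convolution powers and independence}

\begin{Cor}
\label{Cor:Cumulants}
Let $f_1, \ldots, f_d \in \mc{B}^\circ$ have free cumulant series $R$ and Boolean cumulant series $B$. Then the cumulant series of $X(f_1), \ldots, X(f_d)$ satisfy
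\[
R^{\Phi_t} = (1+t) R, \qquad R^{\Psi_t} = t B, \qquad R^{\Phi_t, \Psi_t} = (1+t) B, \qquad B^{\Psi_t} = \tfrac{t}{1+t} B^{\Phi_t}.
\]
\end{Cor}

\begin{proof}
Proposition~\ref{Prop:Main} applies both to $(P, S) = (R, R)$ and to $(P, S) = (0, B)$. It yields
\begin{equation}
\label{Eq:Moments}
M^{\Phi_t} = M_{(1+t) R, \, (1+t) R}, \qquad M^{\Psi_t} = M_{t B, \, t B}, \qquad M^{\Phi_t} = M_{t B, \, (1+t) B}.
\end{equation}
By \eqref{Eq:Cumulants}, these are the first three identities. By \eqref{Eq:First-block}, the Boolean cumulant series $1 - M_{P,S}^{-1}$ is linear in $S$ when $P$ is fixed. With $P = t B$, this gives the fourth.
\end{proof}

\begin{proof}[Proof of the Theorem]
Apply Corollary~\ref{Cor:Cumulants} to the tuple $f_1, f_1^\ast, \ldots, f_n, f_n^\ast$. Its first and last identities are (a) and (b).

In (c) we may assume that each $f_i$ is centered, since centering changes neither the unital $\ast$-algebra generated by $f_i$ nor the one generated by $X(f_i)$. Then $R$ is unmixed, and hence so is $R^{\Phi_t}$. In (d), $B$ is unmixed, and hence so are $R^{\Psi_t}$ and $R^{\Phi_t, \Psi_t}$. Both parts now follow from Section~\ref{Subsec:Independence}.

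For (e), call a series \emph{cyclic} if its coefficients are unchanged by cyclic rotation of words. A rotation of $\{1, \ldots, n\}$ permutes $\mathrm{NC}(n)$ and preserves the cyclic order within each block. So if $R$ is cyclic in degrees less than $n$, then $M_{R,R} - R$ is cyclic in degree $n$. By induction, a moment series is cyclic if and only if its free cumulant series is. If $\phi$ is a trace, then for every tuple in $\mc{B}^\circ$, the series $M^\phi$, $R$, $(1+t) R$, and $M^{\Phi_t}$ are therefore cyclic in turn. Since monomials span $\mc{T}(\mc{B}, \phi)$, the state $\Phi_t$ is a trace.

For (f), the hypotheses make the form on $\mc{F}$ positive definite. As graded vector spaces, $\mc{T}(\mc{B}, \phi)$ and $\mc{F}$ are the same. Let $p \in \mc{T}(\mc{B}, \phi)$ be nonzero. Only $a^+$ raises the degree, so $\pi_{1+t,t}(p) \Omega$ has the same component of top degree as $p$. Hence $\Phi_t[p^\ast p] = \|\pi_{1+t,t}(p) \Omega\|^2 > 0$.
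\end{proof}

\begin{Remark}
For $(P, S) = (0, B)$, equations \eqref{Eq:Parts} become $B = \phi[\mb{f} \eta]$ and $\eta = \mb{f} + (\mb{f} \eta)^\circ$. Iterating the second one recovers the formula of \cite{AM24} for the Boolean cumulants of centered elements,
\[
B^\phi[f_1, \ldots, f_n] = \phi\bigl[ f_1 (f_2 ( \cdots (f_{n-1} f_n)^\circ \cdots )^\circ)^\circ \bigr], \qquad n \geq 3.
\]
With this formula, the last two identities in \eqref{Eq:Moments} are the partition sums by which $\Psi_t$ and $\Phi_t$ are first defined in that paper.
\end{Remark}

\end{document}
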